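\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}

\newcommand{\defhigh}[1]{\textsc{#1}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\title{Extending the Ku\v{c}era--Slaman characterization of halting probabilities to all reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ku\v{c}era--Slaman Theorem identifies the halting probabilities of universal prefix-free machines with the Martin-L\"of random left-c.e.\ reals. Downey, Hirschfeldt, Miller, and Nies showed that, once oracles are allowed, every 2-random real becomes a halting probability, whereas $1-\Omega$ does not. We determine exactly which reals do. A real $\beta$ is a halting probability relative to some oracle if and only if the fraction
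\[
\frac{v(\beta^-)-v(q)}{\beta-q}
\]
is bounded on the rationals $q<\beta$ for every nondecreasing lower semicomputable function $v$.

We also prove a dichotomy: every halting probability relative to an oracle is left-c.e.\ or Oberwolfach random. In particular, no oracle and no universal machine give $\Omega_U^A>_T\emptyset'$. Finally, the union of the ranges of all Omega operators is $\Sigma^0_3$, although the range of a single one need not be arithmetical.
\end{abstract}

\section{Introduction and background}

\subsection*{Preliminaries}

For computability and algorithmic randomness we follow Downey and Hirschfeldt~\cite{DH}. Random means Martin-L\"of random, and $\mu$ is Lebesgue measure. The reals under discussion lie in $(0,1)$ unless the context says otherwise. For a binary string $\sigma$, let
\[
I_\sigma=(0.\sigma,\;0.\sigma+2^{-|\sigma|}],
\]
and let $\beta\uh n$ be the string $\sigma$ of length $n$ with $\beta\in I_\sigma$. A \defhigh{left-c.e.\ approximation} of a real is a computable nondecreasing sequence of rationals converging to it. A real is \defhigh{d.c.e.}\ if it is a difference of two left-c.e.\ reals.

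\begin{definition}
A prefix-free oracle machine $U$ is \defhigh{universal} if, for every prefix-free oracle machine $M$, there is a string $\rho$ such that $U^A(\rho\sigma)\simeq M^A(\sigma)$ for all $A$ and $\sigma$. The map
\[
A\longmapsto\Omega_U^A=\sum_{U^A(\sigma)\downarrow}2^{-|\sigma|}
\]
is then an \defhigh{Omega operator}. A real is a \defhigh{relative halting probability} if it lies in the range of some Omega operator.
\end{definition}

Without oracles, halting probabilities were characterized through the work of Solovay~\cite{Solovay}, Calude, Hertling, Khoussainov, and Wang~\cite{CHKW}, and Ku\v{c}era and Slaman~\cite{KS}. The version with a fixed oracle reads as follows.

\begin{theorem}[Downey, Hirschfeldt, Miller, and Nies~\cite{DHMN}]\label{thm:DHMN}
For every oracle $A$, a real $\beta$ has the form $\Omega_U^A$ for some universal $U$ if and only if $\beta$ is $A$-left-c.e.\ and $A$-random.
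\end{theorem}

At the center of this theory is a comparison of rates of convergence. Part~(a) of the next lemma is due to Ku\v{c}era and Slaman, see~\cite[Lemma~1.1]{Miller}. Part~(b) is due to Solovay, see~\cite[Section~9.1]{DH}. Both parts relativize.

\begin{lemma}\label{lem:KS}
Let $(a_s)$ and $(b_s)$ be left-c.e.\ approximations of $\alpha$ and $\beta$.
\begin{itemize}
\item[(a)] If $\beta$ is random, there is a constant $C$ with $\alpha-a_s\le C(\beta-b_s)$ for all $s$.
\item[(b)] If $\alpha$ is random and such an inequality holds for almost all $s$, then $\beta$ is random.
\end{itemize}
\end{lemma}

\subsection*{Beyond the left-c.e.\ reals: two approaches}

The first approach replaces approximations by translation functions. Barmpalias and Lewis-Pye~\cite{BLP} proved that the fractions $(\alpha-a_s)/(\beta-b_s)$ in Lemma~\ref{lem:KS}(a) converge. Titov~\cite{Titov} removed the assumption that the reals are left-c.e. He showed that if $\beta$ is random and $g$ is a nondecreasing partial computable function on the rationals, defined below $\beta$ and with left limit $\alpha$ at $\beta$, then $(\alpha-g(q))/(\beta-q)$ has a finite limit as $q\nearrow\beta$. He conjectured an analogue for the semicomputable functions that describe S2a-reducibility. Sirotenko and Titov~\cite{ST} refuted this conjecture. They also found a random real at which the fraction is unbounded for a nondecreasing lower semicomputable function. This raises the question at which reals the bound of Ku\v{c}era and Slaman survives for such functions.

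\begin{definition}
A \defhigh{semicomputable translation function} is a nondecreasing function $v\colon\mathbb{Q}\cap[0,1]\to[0,1]$ such that $v(q)$ is left-c.e.\ uniformly in $q$. For a real $\beta$ and a rational $q\in[0,\beta)$, we write
\[
v(\beta^-)=\lim_{p\nearrow\beta}v(p)
\qquad\text{and}\qquad
D_v^\beta(q)=\frac{v(\beta^-)-v(q)}{\beta-q}.
\]
\end{definition}

Such a function turns an enumeration of the rationals below $\beta$ into an enumeration of the rationals below $v(\beta^-)$. We do not require the increments $v(q')-v(q)$ to be left-c.e. That stronger requirement gives the interval-c.e.\ functions studied by Miyabe, Nies, and Zhang~\cite{MNZ}. In our setting, only boundedness can be expected, since convergence fails already at Chaitin's $\Omega$.

\begin{proposition}\label{prop:nolimit}
There is a semicomputable translation function $v$ such that $D_v^\Omega(q)$ has no limit as $q\nearrow\Omega$.
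\end{proposition}

\begin{proof}
Let $v(q)$ be the supremum of the right endpoints of the intervals $I_\sigma\subseteq(0,\Omega)$ with $0.\sigma\le q$. Let $p_1<p_2<\cdots$ be the truncations of the binary expansion of $\Omega$ after each digit~$1$. Then $v(q)=p_{k+1}$ for $p_k\le q<p_{k+1}$. Hence $D_v^\Omega(p_k)<1/2$, while $D_v^\Omega(q)$ tends to $1$ as $q\nearrow p_{k+1}$.
\end{proof}

The second approach keeps the approximations and varies the oracle. Downey, Hirschfeldt, Miller, and Nies~\cite{DHMN} studied Omega operators as counterparts of the Turing jump; see also~\cite[Section~8.2]{MN} and~\cite[Section~5.2]{Barmpalias}. They showed that every 2-random real is a relative halting probability and that $1-\Omega$ is not. To our knowledge, it has remained open since then which reals are relative halting probabilities, whether one of them lies strictly above $\emptyset'$, and whether the range of an Omega operator must be closed or arithmetical.

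We answer these questions. Theorem~\ref{thm:char} shows that the two approaches lead to the same class: the relative halting probabilities are exactly the reals at which the bound of Ku\v{c}era and Slaman holds for all semicomputable translation functions. Theorem~\ref{thm:dich} shows that a relative halting probability that is not left-c.e.\ is Oberwolfach random, and hence does not compute $\emptyset'$. Section~\ref{sec:cons} collects the consequences.

\subsection*{Further results that will be used}

\begin{definition}[Bienvenu, Greenberg, Ku\v{c}era, Nies, and Turetsky~\cite{BGKNT}]
A \defhigh{left-c.e.\ bounded test} is a sequence $V_0\supseteq V_1\supseteq\cdots$ of uniformly c.e.\ open sets such that $\mu(V_t)\le\gamma-c_t$ for all $t$, where $(c_t)$ is a left-c.e.\ approximation of some real $\gamma$. A real is \defhigh{Oberwolfach random} if it lies outside $\bigcap_tV_t$ for every such test.
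\end{definition}

It is proved in~\cite{BGKNT} that a random real is Oberwolfach random if and only if it fails to compute some $K$-trivial set. As $K$-trivial sets are $\Delta^0_2$, no Oberwolfach random real computes $\emptyset'$.

\begin{theorem}[Downey et al.~\cite{DHMN}; Reimann and Slaman~\cite{RS}]\label{thm:basis}
If $\gamma$ is random, then every nonempty $\Pi^0_1$ class has a member relative to which $\gamma$ is random. This statement relativizes.
\end{theorem}

\begin{theorem}[Rettinger and Zheng~\cite{RZ}]\label{thm:RZ}
Every random d.c.e.\ real is left-c.e.\ or right-c.e.
\end{theorem}

\section{The characterization}\label{sec:char}

\begin{theorem}\label{thm:char}
There is a semicomputable translation function $w$ such that, for every real $\beta$, the following are equivalent.
\begin{itemize}
\item[(i)] The real $\beta$ is a relative halting probability.
\item[(ii)] For every semicomputable translation function $v$, the function $D_v^\beta$ is bounded.
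\item[(iii)] The values $D_w^\beta(q)$ do not tend to infinity as $q\nearrow\beta$.
\end{itemize}
\end{theorem}

Clearly, (ii) implies (iii). In Section~\ref{sec:easy}, we derive (ii) from (i) by means of Lemma~\ref{lem:KS}. The main work is in Section~\ref{sec:hard}, where we construct $w$ and obtain an oracle from~(iii). We first reduce that task to Claims~\ref{cl:blocked} and~\ref{cl:chain}, and then give the construction and prove the claims.

\subsection{An oracle yields a bound}\label{sec:easy}

Let $\beta$ be $A$-random, and let $0=b_0<b_1<\cdots$ be an $A$-computable sequence of rationals converging to $\beta$. Given $v$, let $v_s(q)$ be uniformly computable rationals that converge nondecreasingly to $v(q)$. The numbers $a_s=\max_{t\le s}v_s(b_t)$ form an $A$-left-c.e.\ approximation of $v(\beta^-)$, and $a_s\le v(b_s)$. Apply Lemma~\ref{lem:KS}(a), relative to $A$, to the sequences $(a_s)$ and $(b_{s+1})$. For $b_s\le q<b_{s+1}$, we get
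\[
v(\beta^-)-v(q)\le v(\beta^-)-a_s\le C(\beta-b_{s+1})\le C(\beta-q).
\]
By Theorem~\ref{thm:DHMN}, this shows that (i) implies (ii).

\subsection{A bound yields an oracle}\label{sec:hard}

Fix $j\ge0$, and put $\varepsilon=2^{-j-2}$. Uniformly in $j$, we will define a decidable relation ``the string $\tau$ is \defhigh{blocked} at stage $s$'', which can hold only if $|\tau|\le s$. A \defhigh{chain} is a finite, possibly empty, sequence
\[
(\tau_1,s_1),\dots,(\tau_m,s_m)
\]
such that the intervals $I_{\tau_1},\dots,I_{\tau_m}$ are disjoint and ordered from left to right, $s_1\le\dots\le s_m$, and each $\tau_k$ is blocked at stage $s_k$. Its \defhigh{weight} is $\sum_k2^{-|\tau_k|}$. The relation will have the following two properties.

\begin{claim}\label{cl:blocked}
If $\beta$ is not a relative halting probability, there is a string $\tau$ with $\beta\in I_\tau$ such that every $\rho\succeq\tau$ is blocked at every stage $s\ge|\rho|$.
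\end{claim}

\begin{claim}\label{cl:chain}
Every chain has weight at most $2\varepsilon$.
\end{claim}

Assume these claims for the moment. Let $w_j(q)$ be the supremum of the weights of the chains whose intervals are contained in $[0,q]$. The function $w_j$ is nondecreasing, its values are left-c.e.\ uniformly in $j$ and $q$, and $w_j\le2^{-j-1}$ by Claim~\ref{cl:chain}. Thus
\[
w=\sum_{j\ge0}w_j
\]
is a semicomputable translation function.

Suppose that $\beta$ is not a relative halting probability, and let $\tau$ be the string that Claim~\ref{cl:blocked} provides for $j$. Consider $\rho\succeq\tau$, and write $I_\rho=(p,p']$. Every chain within $[0,p]$ can be prolonged by $(\rho,s)$ for large $s$, so
\[
w_j(p')\ge w_j(p)+(p'-p).
\]
By adding such inequalities and using monotonicity, we get $w_j(q')-w_j(q)\ge q'-q$ for all rationals $q<q'$ in the closure of $I_\tau$. This applies to every $j$. Hence, for every $N$ and all sufficiently large $n$,
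\begin{equation}\label{eq:steep}
w(q')-w(q)\ge N(q'-q)\quad\text{for all rationals $q<q'$ in the closure of $I_{\beta\uh n}$.}
\end{equation}
Letting $q'\nearrow\beta$, we see that $D_w^\beta(q)$ tends to infinity as $q\nearrow\beta$. So (iii) implies (i).

\subsection*{The idea of the construction}

We look for an oracle that lists rationals increasing to $\beta$ and does not allow the universal test to cover $\beta$. Before the oracle enters the right half of a dyadic interval, it is free to make a detour through the left half. A good detour induces the test to spend much of its measure there, where this does no harm. We cannot compute the best detour, but we can enumerate finitely many detours, one of which is nearly best among those considered. This yields a finitely branching tree of partial oracles. A string is blocked when the test has covered its interval for all partial oracles found for it so far.

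\subsection*{The construction}

A \defhigh{history} is a nonempty finite nondecreasing sequence of rationals. We regard infinite sequences of rationals as oracles. Fix a component of a universal oracle Martin-L\"of test that has measure at most $\varepsilon$ for every oracle, and enumerate it as a union of intervals $I_\sigma$. For a history $h$, let $G(h)$ be the union of the intervals enumerated within $|h|$ steps by computations that query only $h$. Then:
\begin{itemize}
\item $G(h)$ is a finite union of intervals, computable from $h$, with $\mu(G(h))\le\varepsilon$;
\item $G(h)\subseteq G(h')$ whenever $h'$ extends $h$;
\item if $A$ is an infinite nondecreasing sequence of rationals, then every real that is not $A$-random lies in $G(h)$ for some initial segment $h$ of $A$.
\end{itemize}
Put $\eta_\sigma=\varepsilon2^{-2|\sigma|-1}$, so that $\sum_\sigma\eta_\sigma=\varepsilon$.

We build finite rooted trees $T_0\subseteq T_1\subseteq\cdots$. Each vertex carries a label $(\sigma,h)$, consisting of its string $\sigma$ and its history $h$. Every vertex counts as a descendant of itself. The tree $T_0$ consists of the root, labeled with the empty string and the history $(0)$. To obtain $T_s$ from $T_{s-1}$, apply the following rules, in some fixed effective order, until neither applies. In both rules, $x$ is a vertex with label $(\sigma,h)$ and $|\sigma|<s$.
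\begin{itemize}
\item[(R0)] If $x$ has no left child, give it a left child with label $(\sigma0,\,h^\frown0.\sigma)$.
\item[(R1)] Let $h'$ be the history of a descendant of the left child of $x$, and let
\[
i=\big\lfloor\mu(G(h')\cap I_{\sigma0})/\eta_\sigma\big\rfloor.
\]
If $x$ has no right child of rank $i$, give it a right child of rank $i$ with label $(\sigma1,\,{h'}^\frown0.\sigma1)$.
\end{itemize}

A vertex with string $\sigma$ receives at most $2+1/\eta_\sigma$ children during the whole construction. Hence every stage terminates, and $T=\bigcup_sT_s$ is finitely branching. In $T_s$, every vertex whose string is shorter than $s$ has a left child and at least one right child.

By induction, the history of a vertex with string $\sigma$ is nondecreasing, ends with $0.\sigma$, and properly extends the history of its parent. For (R1), note that $h'$ extends $h$ and ends with a rational below $0.\sigma1$.

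A vertex with label $(\sigma,h)$ is \defhigh{covered} if $I_\sigma\subseteq G(h)$. All descendants of a covered vertex are covered. A string $\tau$ is blocked at stage $s$ if $|\tau|\le s$ and every vertex of $T_s$ with string $\tau$ is covered.

\subsection*{The proof of Claim~\ref{cl:blocked}}

Consider the vertices of $T$ that are not covered and whose string has the form $\beta\uh n$. This set is closed under taking parents. Suppose that it is infinite. By K\"onig's Lemma, it contains an infinite path. The union $A$ of the histories on this path is a nondecreasing sequence of rationals that has the numbers $0.(\beta\uh n)$ as a subsequence. So $\beta$ is $A$-left-c.e.

If $\beta$ were in $G(h)$ for an initial segment $h$ of $A$, then $I_{\beta\uh n}\subseteq G(h)$ would hold for all large $n$, and some vertex on the path would be covered. Hence $\beta$ is $A$-random. By Theorem~\ref{thm:DHMN}, it is a relative halting probability, contrary to the assumption.

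So the set is finite, and there is a string $\tau=\beta\uh n$ such that all vertices of $T$ with string $\tau$ are covered. Their descendants are covered as well, which proves the claim.\qed

\subsection*{The proof of Claim~\ref{cl:chain}}

Let $E_\sigma=\sum_{\rho\succeq\sigma}\eta_\rho$, so that $E_\sigma=\eta_\sigma+E_{\sigma0}+E_{\sigma1}$. We prove the following statement by induction on $\max_k|\tau_k|-|\sigma|$.
\begin{quote}
Let $(\tau_1,s_1),\dots,(\tau_m,s_m)$ be a nonempty chain of weight $W$ whose strings all extend $\sigma$, and let $x$ be a vertex of $T_{s_1}$ with string $\sigma$. Then $x$ has a descendant in $T_{s_m}$ whose history $h$ satisfies
\[
\mu(G(h)\cap I_\sigma)\ge W-E_\sigma.
\]
\end{quote}
Applied to the root, this gives $\varepsilon\ge W-\varepsilon$, as required.

If some $\tau_k$ equals $\sigma$, then $m=1$. As $\sigma$ is blocked at stage $s_1$, the vertex $x$ is covered and is itself the required descendant.

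Otherwise $|\sigma|<|\tau_1|\le s_1$, so $x$ has a left child and a right child in $T_{s_1}$. If all the strings $\tau_k$ extend $\sigma0$, or all extend $\sigma1$, apply the induction hypothesis to a child on that side.

In the remaining case, there is an index $l<m$ such that $\tau_1,\dots,\tau_l$ extend $\sigma0$ and $\tau_{l+1},\dots,\tau_m$ extend $\sigma1$. Let $W_0$ and $W_1$ be the weights of these two parts. By the induction hypothesis, the left child of $x$ has a descendant in $T_{s_l}$ whose history $h_0$ satisfies
\[
\mu(G(h_0)\cap I_{\sigma0})\ge W_0-E_{\sigma0}.
\]
At the end of stage $s_l$, rule (R1) does not apply to $x$ and $h_0$. So $x$ has a right child $y$ in $T_{s_l}$ of rank $\lfloor\mu(G(h_0)\cap I_{\sigma0})/\eta_\sigma\rfloor$. The history $h_1$ of $y$ therefore satisfies
\[
\mu(G(h_1)\cap I_{\sigma0})\ge W_0-E_{\sigma0}-\eta_\sigma.
\]
Since $s_l\le s_{l+1}$, the vertex $y$ belongs to $T_{s_{l+1}}$, and the induction hypothesis applies to $y$ and the second part of the chain. It yields a descendant of $y$ in $T_{s_m}$ whose history $h$ satisfies
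\[
\mu(G(h)\cap I_{\sigma1})\ge W_1-E_{\sigma1}.
\]
We have $G(h)\supseteq G(h_1)$, so adding the last two inequalities finishes the induction. This proves Claim~\ref{cl:chain} and completes the proof of Theorem~\ref{thm:char}.\qed

\section{The dichotomy}\label{sec:dich}

\begin{theorem}\label{thm:dich}
Every relative halting probability is left-c.e.\ or Oberwolfach random.
\end{theorem}

The main tool is a lemma on random left-c.e.\ reals, proved in Section~\ref{sec:density}. It says that a computable quantity that tends to infinity along the approximation is already at least $n$ on almost all of the last stretch of length $2^{-n}$. In Section~\ref{sec:removal}, we apply the lemma twice, relative to the oracle, in order to obtain an approximation that needs no oracle.

\subsection{A density lemma}\label{sec:density}

\begin{lemma}\label{lem:density}
Let $(c_s)$ be a strictly increasing left-c.e.\ approximation of a random real $\gamma$. Let $\ell\colon\mathbb{N}\to\mathbb{N}$ be computable with $\lim_s\ell(s)=\infty$, and put
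\[
L_n=\bigcup_{\ell(s)<n}[c_s,c_{s+1}).
\]
Then, for every constant $K>0$,
\[
\mu\big(L_n\cap[\gamma-K2^{-n},\gamma)\big)=o(2^{-n}).
\]
The same holds relative to any oracle.
\end{lemma}

\begin{proof}
Consider the sequences $M_0,M_1,\dots$ of martingales with values in $[0,1]$ such that
\begin{equation}\label{eq:completion}
M_n(\sigma)=2^{|\sigma|}\mu(L_n\cap I_\sigma)\quad\text{whenever $I_\sigma\subseteq[0,c_s]$ for some $s$.}
\end{equation}
Given such an $s$, the right-hand side is a rational that we can compute. So the codes of these sequences, with values written in binary, form a $\Pi^0_1$ class. The class is nonempty, since we may use the formula in~\eqref{eq:completion} for all $\sigma$. By Theorem~\ref{thm:basis}, we can fix such a sequence and an oracle $B$ that computes it, such that $\gamma$ is $B$-random.

First, we show that $\lim_iM_n(\gamma\uh i)=0$ for each $n$. The limit exists because computable martingales converge along random reals~\cite[Theorem~7.1.3]{DH}. The set $L_n$ is a finite union of intervals and is bounded away from $\gamma$. If $\sigma1$ is a sufficiently long prefix of $\gamma$, then $I_{\sigma0}$ lies between $L_n$ and $\gamma$. Hence $M_n(\sigma0)=0$ and $M_n(\sigma1)=2M_n(\sigma)$. This happens infinitely often, so the limit is $0$.

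Next, we show that, for every fixed $k$,
\begin{equation}\label{eq:diagonal}
\lim_{n\to\infty}M_{n+k}(\gamma\uh n)=0.
\end{equation}
Otherwise, these values exceed $6\delta$ infinitely often, for some rational $\delta>0$. Consider the following $B$-computable betting strategy, which evaluates all martingale values with error less than $\delta$. It abstains until it reaches a string $\sigma$ at which the computed value of $M_{|\sigma|+k}(\sigma)$ exceeds $5\delta$. It then fixes $m=|\sigma|+k$ and keeps its capital proportional to the martingale $2-M_m$, until the computed value of $M_m$ drops below $2\delta$. Then it abstains again, and so on.

Along $\gamma$, every round of betting ends, by the preceding paragraph, and there are infinitely many rounds. Each round multiplies the capital by at least $(2-3\delta)/(2-4\delta)>1$. This contradicts the $B$-randomness of $\gamma$ and proves~\eqref{eq:diagonal}.

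The interval $(0.(\gamma\uh n),\gamma)$ is a disjoint union of subintervals $I_\sigma$ of $I_{\gamma\uh n}$ to which~\eqref{eq:completion} applies. Since $M_{n+k}$ is a nonnegative martingale, we obtain
\begin{equation}\label{eq:dyadic}
\mu\big(L_{n+k}\cap(0.(\gamma\uh n),\gamma)\big)\le2^{-n}M_{n+k}(\gamma\uh n)=o(2^{-n}).
\end{equation}

To pass from dyadic to general intervals, we use the shift by $1/3$ of Morayne and Solecki~\cite{MS}. The argument so far applies equally to $\gamma+1/3$ and $(c_s+1/3)$, working in the unit interval with integer endpoints that contains $\gamma+1/3$. For every $n$, at least one of $2^n\gamma$ and $2^n(\gamma+1/3)$ has fractional part at least $1/3$. So the two instances of~\eqref{eq:dyadic} give
\[
\mu\big(L_{n+k}\cap[\gamma-2^{-n-2},\gamma)\big)=o(2^{-n}).
\]
Choose $k$ with $2^{k-2}\ge K$, and replace $n$ by $n-k$. Every step of this proof relativizes.
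\end{proof}

\subsection{Removing the oracle}\label{sec:removal}

Let $\beta$ be $A$-random, and let $(b_s)$ be a strictly increasing $A$-left-c.e.\ approximation of $\beta$. Suppose that $\beta$ is not Oberwolfach random. Fix a left-c.e.\ bounded test with
\[
\beta\in\bigcap_tV_t\qquad\text{and}\qquad\mu(V_t)\le\gamma-c_t.
\]
Replacing $c_t$ by $c_t-2^{-t}$, discarding finitely many terms, and translating by a rational, we may assume that $0=c_0<c_1<\dots<\gamma<1$. Note that the test and the sequence $(c_t)$ are given without an oracle. We prove three claims in turn.

\begin{claim}\label{cl:gamma}
The real $\gamma$ is $A$-random.
\end{claim}

\begin{claim}\label{cl:delta}
The real $\beta$ is computable from $\emptyset'$.
\end{claim}

\begin{claim}\label{cl:dce}
For some positive integer $k$, the real $\beta+k\gamma$ is left-c.e.
\end{claim}

By Claim~\ref{cl:dce}, the random real $\beta$ is d.c.e. By Theorem~\ref{thm:RZ}, it is left-c.e.\ or right-c.e. If it were right-c.e., it would be $A$-computable, which is impossible. So the claims imply Theorem~\ref{thm:dich}.

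\subsection*{The proof of Claim~\ref{cl:gamma}}

Let $V_t[s]$ be the finite union of rational open intervals enumerated into $V_t$ by stage $s$. Let $t(n,s)$ be the least $t$ with $c_s-c_t\le2^{-n}$. For fixed $n$, this number is nondecreasing and bounded in $s$, so it is eventually constant. Let $\ell(s)$ be the largest $n\le s$ such that
\[
[b_s,b_{s+1}]\subseteq V_{t(m,s)}[s]\qquad\text{for }m=1,\dots,n.
\]
The function $\ell$ is $A$-computable. It tends to infinity because every $V_t$ is a neighborhood of $\beta$. Let $L_n$ be the sets associated with $\ell$ and $(b_s)$ in Lemma~\ref{lem:density}.

For large $n$, let $s_n$ be the stage with
\[
b_{s_n}\le\beta-2^{2-n}<b_{s_n+1},
\]
and put $u_n=t(n,s_n)$. A point of $[\beta-2^{2-n},\beta)$ lies in $[b_s,b_{s+1})$ for some $s\ge s_n$. If it is not in $L_n$, then $\ell(s)\ge n$, so the point belongs to $V_{t(n,s)}\subseteq V_{u_n}$. By Lemma~\ref{lem:density} relative to $A$, for all large $n$,
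\begin{equation}\label{eq:window}
\mu\big(V_{u_n}\cap[\beta-2^{2-n},\beta]\big)\ge3\cdot2^{-n}.
\end{equation}
Hence $\gamma-c_{u_n}\ge3\cdot2^{-n}$. Since $c_{s_n}-c_{u_n}\le2^{-n}$, it follows that $\gamma-c_{s_n}\ge2^{1-n}$.

Given a large $s$, choose $n$ with $2^{2-n}\le\beta-b_s<2^{3-n}$. Then $s\le s_n$, and therefore
\[
\beta-b_s<2^{3-n}\le4(\gamma-c_{s_n})\le4(\gamma-c_s).
\]
The claim follows from Lemma~\ref{lem:KS}(b) relative to $A$.\qed

\subsection*{The proof of Claim~\ref{cl:delta}}

By Lemma~\ref{lem:KS}(a) relative to $A$, there is an integer $C$ with $\gamma-c_s\le C(\beta-b_{s+1})$ for all $s$. Taking $s=s_n$, we get
\[
\gamma-c_{u_n}\le R2^{-n},\qquad\text{where }R=4C+1.
\]
Let $r_n$ be the least $t$ with $\gamma-c_t\le R2^{-n}$. The sequence $(r_n)$ is $\emptyset'$-computable, and $\mu(V_{r_n})\le R2^{-n}$. For large $n$, we have $r_n\le u_n$ and thus $V_{r_n}\supseteq V_{u_n}$. By~\eqref{eq:window}, there is an $n_0$ such that $\beta$ belongs to
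\[
P=\big\{x\in[0,1]:\mu\big(V_{r_n}\cap[x-2^{2-n},x]\big)\ge3\cdot2^{-n}\text{ for all }n\ge n_0\big\}.
\]
The measure in this definition is a $\emptyset'$-computable function of $x$, uniformly in $n$. So $P$ is effectively closed relative to $\emptyset'$. For distinct points $x$, the intervals $[x-2^{2-n},x]$ are disjoint once $n$ is large. Hence $P$ has at most $R/3$ elements. In particular, $\beta$ is isolated in $P$, and so it is computable from $\emptyset'$.\qed

\subsection*{The proof of Claim~\ref{cl:dce}}

By Claim~\ref{cl:delta}, there is a computable sequence of rationals $x_s\in[0,1]$ converging to $\beta$. Define a step function $f$ on $[0,\gamma)$ by
\[
f(y)=x_s\qquad\text{for }c_s\le y<c_{s+1}.
\]
This definition does not involve $A$. We use $A$ only to show that most values of $f$ near $\gamma$ are accurate.

Let $\ell'(s)$ be the largest $n\le s$ with $|x_s-b_s|\le2^{-n}$. This function is $A$-computable and tends to infinity. Let $L'_n$ be the sets associated with $\ell'$ and $(c_s)$ in Lemma~\ref{lem:density}. By Claim~\ref{cl:gamma}, that lemma applies relative to $A$. So there is an $n_1$ with $2^{1-n_1}<\gamma$ such that
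\begin{equation}\label{eq:exceptional}
\mu\big(L'_n\cap[\gamma-2^{1-n},\gamma)\big)<2^{-n-1}\qquad\text{for all }n\ge n_1.
\end{equation}
Claim~\ref{cl:gamma} and Lemma~\ref{lem:KS}(a) also give an integer $C'$ with $\beta-b_s\le C'(\gamma-c_{s+1})$ for all $s$. Put $E=2C'+1$. If $y\in[\gamma-2^{1-n},\gamma)\setminus L'_n$ and $c_s\le y<c_{s+1}$, then
\begin{equation}\label{eq:accurate}
|f(y)-\beta|\le|x_s-b_s|+(\beta-b_s)\le2^{-n}+C'2^{1-n}=E2^{-n}.
\end{equation}

Fix a rational $q_0\in[\gamma-2^{-n_1},\gamma)$. For a rational $q\in[q_0,\gamma)$ and $n\ge n_1$, let $m_n(q)$ be the least median of $f$ on $[q-2^{-n},q]$, with respect to Lebesgue measure. This rational can be computed, without an oracle, as soon as we find an $s$ with $c_s>q$. If $\gamma-q\le2^{-n}$, then by~\eqref{eq:exceptional}, the estimate~\eqref{eq:accurate} holds on more than half of $[q-2^{-n},q]$. Hence
\begin{equation}\label{eq:median}
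|m_n(q)-\beta|\le E2^{-n}\qquad\text{whenever }\gamma-q\le2^{-n}.
\end{equation}
For the same range of $q$ and $n$, define
\[
F(q,n)=\min_{n_1\le i\le n}\big(m_i(q)+E2^{-i}\big)-2E2^{-n}+4Eq.
\]
The values of $F$ form a c.e.\ set of rationals. We show that its supremum is $\beta+4E\gamma$.

Given $q$ and $n$, let $i$ be the largest index in $[n_1,n]$ with $\gamma-q\le2^{-i}$. By~\eqref{eq:median}, the minimum in the definition of $F$ is at most $\beta+2E2^{-i}$. If $i=n$, this gives $F(q,n)\le\beta+4Eq$. If $i<n$, then $2^{-i}<2(\gamma-q)$, and so
\[
F(q,n)\le\beta+4E(\gamma-q)+4Eq.
\]
In both cases, $F(q,n)\le\beta+4E\gamma$.

On the other hand, if $\gamma-q\le2^{-n}$, then by~\eqref{eq:median}, every term of the minimum is at least $\beta$. In this case, $F(q,n)\ge\beta+4E\gamma-6E2^{-n}$. Hence $\beta+4E\gamma$ is left-c.e. This proves Claim~\ref{cl:dce} and completes the proof of Theorem~\ref{thm:dich}.\qed

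\section{Consequences for Omega operators}\label{sec:cons}

We begin with the Turing degrees of the values.

\begin{corollary}\label{cor:degrees}
For every oracle $A$ and every universal $U$, the real $\Omega_U^A$ computes $\emptyset'$ if and only if it is left-c.e. In particular, $\Omega_U^A>_T\emptyset'$ never holds. If $\Omega$ is not $A$-random, then $\Omega_U^A$ is Oberwolfach random.
\end{corollary}

\begin{proof}
Random left-c.e.\ reals are Turing equivalent to $\emptyset'$, and Oberwolfach random reals do not compute $\emptyset'$. So the first two assertions follow from Theorem~\ref{thm:dich}. If $\Omega_U^A$ is left-c.e., then Lemma~\ref{lem:KS}(a), followed by Lemma~\ref{lem:KS}(b) relative to $A$, shows that $\Omega$ is $A$-random. This gives the last assertion.
\end{proof}

Next, we locate the relative halting probabilities among the usual randomness notions. Part~(b) below strengthens the theorem of~\cite{DHMN} on 2-random reals, since computable randomness relative to $\emptyset'$ is strictly weaker than 2-randomness. The proof of part~(c) adapts the argument known as fireworks, which goes back to Kurtz and Kautz; see~\cite{Kautz,RumShen}.

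\begin{corollary}\label{cor:class}
\begin{itemize}
\item[(a)] The class of relative halting probabilities is $\Sigma^0_3$.
\item[(b)] Every real that is computably random relative to $\emptyset'$ is a relative halting probability.
\item[(c)] Every relative halting probability has hyperimmune degree. Hence some weakly 2-random real is not a relative halting probability.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:char}, a real $\beta$ is in the class if and only if $D_w^\beta$ is bounded. This holds if and only if there is an integer $C$ such that
\[
w(q')-w(q)\le C(r-q)\qquad\text{for all rationals }0\le q<q'<\beta<r.
\]
The inequality is a $\Pi^0_2$ property of $q$, $q'$, $r$, and $C$.

(b) The martingale $M(\sigma)=2^{|\sigma|}\big(w(0.\sigma+2^{-|\sigma|})-w(0.\sigma)\big)$ is computable from $\emptyset'$. By~\eqref{eq:steep}, it succeeds on every real that is not a relative halting probability.

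(c) For each $e$, place a marker at $1$ at stage $e$. Whenever the marker arrives at a positive position, say at stage $t$, it waits for $\varphi_e(t)$ to converge, and afterwards moves left by $2^{-e}$. The final positions $z_e$ are uniformly right-c.e. Hence
\[
v(q)=\frac12\sum_{e\ge0}\mu\big([z_e-2^{-e},z_e]\cap(-\infty,q]\big)
\]
is a semicomputable translation function.

Let $\beta$ be a relative halting probability, and put $p_e=\lceil2^e\beta\rceil2^{-e}$. If $z_e=p_e$ for infinitely many $e$, then $D_v^\beta$ is unbounded, contrary to Theorem~\ref{thm:char}. So there is an $e_0$ such that no marker $e\ge e_0$ stays at $p_e$ forever. Therefore
\[
f(t)=1+\sum\{\varphi_e(t):e_0\le e\le t\text{ and marker $e$ arrives at $p_e$ at stage $t$}\}
\]
is a total $\beta$-computable function. If $\varphi_e$ is total and $e\ge e_0$, then marker $e$ arrives at $p_e$ at some stage $t\ge e$, and $f(t)>\varphi_e(t)$. Every computable function has arbitrarily large indices, so no computable function dominates $f$.

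For the last assertion, recall that random reals of hyperimmune-free degree exist and are weakly 2-random~\cite{DH}.
\end{proof}

Part~(a) has no counterpart for a single operator, as a short argument shows.

\begin{proposition}\label{prop:range}
There is an Omega operator whose range is neither arithmetical nor closed.
\end{proposition}

\begin{proof}
Since $\emptyset^{(\omega)}$ is a $\Pi^0_2$ singleton, there is a computable tree $S\subseteq\mathbb{N}^{<\mathbb{N}}$ with exactly one infinite path, and this path is Turing equivalent to $\emptyset^{(\omega)}$; see~\cite{Sacks}. Let $\mathcal{P}$ be the $\Pi^0_1$ class of all $B$ such that $(n_0,\dots,n_k)\in S$ whenever $0^{n_0}1\cdots0^{n_k}1$ is a prefix of $B$. It consists of finite sets and of one set $H\equiv_T\emptyset^{(\omega)}$.

Take a universal machine $M$. Let $U^B(00\sigma)\simeq M^B(\sigma)$, let $U^B(1)$ halt if and only if $B\notin\mathcal{P}$, and let $U^B$ diverge on all other inputs. Then $U$ is universal, and $\Omega_U^B<1/2$ if and only if $B\in\mathcal{P}$. So the part of the range below $1/2$ is countable and contains the $\emptyset^{(\omega)}$-random real $\Omega_U^H$. An arithmetical null set contains no $\emptyset^{(\omega)}$-random real~\cite{Kautz}. Hence the range is not arithmetical.

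The closure of the range, however, is arithmetical. Indeed, the range meets a rational interval $(p,q)$ if and only if there is a string $\sigma$ such that the computations with oracle $\sigma$ contribute more than $p$ to the halting probability and $\inf_{B\succ\sigma}\Omega_U^B<q$. By compactness, this infimum is left-c.e.\ uniformly in $\sigma$. So the range is not closed.
\end{proof}

\section{Conclusion and further extensions}

For nondecreasing computable translation functions, the bound of Ku\v{c}era and Slaman holds at every random real~\cite{Titov}. By Theorem~\ref{thm:char}, its semicomputable version holds at $\beta$ exactly when some oracle makes $\beta$ left-c.e.\ while keeping it random. The link between slow approximation and halting probabilities thus persists on all reals. By Theorem~\ref{thm:dich}, the ordinary halting probabilities are the only members of this larger class that compute the halting problem.

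Two questions are not settled by our arguments. The first is suggested by Proposition~\ref{prop:nolimit}. By Theorem~\ref{thm:char}, every real with the property in question is a relative halting probability, but $\Omega$ does not have the property.

\begin{question}
For which reals $\beta$ does $D_v^\beta(q)$ converge to a finite limit as $q\nearrow\beta$, for every semicomputable translation function $v$?
\end{question}

The second concerns single operators. The range of an Omega operator is analytic, and Proposition~\ref{prop:range} excludes only arithmetical definitions.

\begin{question}
Is the range of every Omega operator a Borel set?
\end{question}

\begin{thebibliography}{99}

\bibitem{Barmpalias}
George Barmpalias.
Aspects of Chaitin's Omega.
arXiv:1707.08109 (2017)

\bibitem{BLP}
George Barmpalias and Andrew Lewis-Pye.
Differences of halting probabilities.
\emph{Journal of Computer and System Sciences}, 89:349--360 (2017)

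\bibitem{BGKNT}
Laurent Bienvenu, Noam Greenberg, Anton\'{\i}n Ku\v{c}era, Andr\'e Nies, and Dan Turetsky.
Coherent randomness tests and computing the $K$-trivial sets.
\emph{Journal of the European Mathematical Society}, 18:773--812 (2016)

\bibitem{CHKW}
Cristian Calude, Peter Hertling, Bakhadyr Khoussainov, and Yongge Wang.
Recursively enumerable reals and Chaitin $\Omega$ numbers.
\emph{Theoretical Computer Science}, 255:125--149 (2001)

\bibitem{DH}
Rodney Downey and Denis Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer (2010)

\bibitem{DHMN}
Rodney Downey, Denis Hirschfeldt, Joseph Miller, and Andr\'e Nies.
Relativizing Chaitin's halting probability.
\emph{Journal of Mathematical Logic}, 5:167--192 (2005)

\bibitem{Kautz}
Steven Kautz.
\emph{Degrees of Random Sets}. PhD thesis, Cornell University (1991)

\bibitem{KS}
Anton\'{\i}n Ku\v{c}era and Theodore Slaman.
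Randomness and recursive enumerability.
\emph{SIAM Journal on Computing}, 31:199--211 (2001)

\bibitem{Miller}
Joseph Miller.
On work of Barmpalias and Lewis-Pye: A derivation on the d.c.e.\ reals.
\emph{Lecture Notes in Computer Science}, 10010:644--659 (2017)

\bibitem{MN}
Joseph Miller and Andr\'e Nies.
Randomness and computability: open questions.
\emph{Bulletin of Symbolic Logic}, 12:390--410 (2006)

\bibitem{MNZ}
Kenshi Miyabe, Andr\'e Nies, and Jing Zhang.
Using almost-everywhere theorems from analysis to study randomness.
\emph{Bulletin of Symbolic Logic}, 22:305--331 (2016)

\bibitem{MS}
Micha{\l} Morayne and S{\l}awomir Solecki.
Martingale proof of the existence of Lebesgue points.
\emph{Real Analysis Exchange}, 15:401--406 (1989/90)

\bibitem{RS}
Jan Reimann and Theodore Slaman.
Measures and their random reals.
\emph{Transactions of the American Mathematical Society}, 367:5081--5097 (2015)

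\bibitem{RZ}
Robert Rettinger and Xizhong Zheng.
Solovay reducibility on d-c.e.\ real numbers.
\emph{COCOON 2005, Lecture Notes in Computer Science}, 3595:359--368 (2005)

\bibitem{RumShen}
Andrei Rumyantsev and Alexander Shen.
Probabilistic constructions of computable objects and a computable version of Lov\'asz local lemma.
\emph{Fundamenta Informaticae}, 132:1--14 (2014)

\bibitem{Sacks}
Gerald Sacks.
\emph{Higher Recursion Theory}. Springer (1990)

\bibitem{ST}
Georgii Sirotenko and Ivan Titov.
S2a-reducibility and differentiation in Martin-L\"of random reals.
arXiv:2608.15750 (2026)

\bibitem{Solovay}
Robert Solovay.
Draft of paper (or series of papers) on Chaitin's work.
Unpublished notes (1975)

\bibitem{Titov}
Ivan Titov.
Extending the Limit Theorem of Barmpalias and Lewis-Pye to all reals.
arXiv:2407.14445 (2024)

\end{thebibliography}
\end{document}
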